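\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{Ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{Dihedral $p$-rational Number Fields of Degree Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (primary), 11R16, 11R29, 11L07 (secondary)}

\begin{document}

\begin{abstract}
For every prime $p>10^{75}$, we prove that there exists a complex cubic field whose Galois closure is $p$-rational, and that the number of such fields is $\gg p/(\log p)^6$. This settles the degree three case of a conjecture of Hajir and Maire for all but finitely many primes. We deduce, for the same primes, that the inverse image in $GL_2(\Z_p)$ of a dihedral subgroup of order six of $GL_2(\F_p)$ is a Galois group over $\Q$, with finite inertia away from $p$.
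\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number. To a number field $F$ we attach the Galois group $G_S(F)$ of its largest pro-$p$-extension unramified away from $p$. When this pro-$p$-group has no relations, $F$ is said to be $p$-rational \cite{MN}. Gras \cite{Gras} conjectures that a given number field is $p$-rational for all large $p$, and the property can be tested for each pair $(F,p)$ (see \cite{HJ}). It is nevertheless difficult to produce, for an arbitrary $p$, a single $p$-rational field with prescribed automorphisms of order prime to $p$. Such fields are needed by Greenberg \cite{Greenberg} to construct Galois representations with open image, and by Hajir and Maire \cite{HM} to construct non-commutative towers with large $\mu$-invariant. The latter authors conjectured that, for every $m$ prime to $p$, some totally imaginary field has a $p$-rational cyclic extension of degree $m$ (Conjecture \ref{HM} below).

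For $m=2$, the conjecture follows from the work of Benmerieme and Movahhedi \cite{BM}, who give an imaginary bi-quadratic $p$-rational field for each $p$. Other quadratic and multi-quadratic examples are found in \cite{BR,Koperecz,LG}. When $m$ is an odd divisor of $p-1$, one may use $\Q(\mu_p)$ provided that $p$ is regular, but it is not known whether there are infinitely many regular primes. For $m=3$, the Galois closures of complex cubic fields are natural candidates. Mazur \cite{Mazur} studied those of the polynomials $X^3+aX+1$ at the primes of the special form $p=4a^3+27$. Maire and Rougnant \cite{MR} proved, under the $abc$-conjecture for number fields, that such a Galois closure is $p$-rational for infinitely many $p$. Our purpose is to treat $m=3$ unconditionally and for every large $p$. The primes below our bound, and the degrees $m\geq4$, are not covered.

In Section 2, we reduce the $p$-rationality of the Galois closure of a complex cubic field to conditions on two class numbers and on one unit, which should not be a $p$-th power at every prime above $p$ (Proposition \ref{criterion}).

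In Section 3, we consider the fields generated by a root of $X^3-bX^2+aX-1$. As was done for real quadratic fields in \cite{Byeon,BR,BM}, we keep the class numbers prime to $p$ by keeping them smaller than $p$. This requires $a$ to be somewhat smaller than $p^{2/3}$, which leaves too little room to prescribe the unit modulo $p^2$. Instead, we compare two polynomials with a common root modulo $p$ and show that the condition on the unit cannot fail for both (Proposition \ref{pair}). The principle that small numbers congruent modulo $p$ cannot both be roots of unity modulo $p^2$ goes back to the study of Fermat quotients (see \cite{Lenstra}). An alternative between two imaginary quadratic fields was used by Ito \cite{Ito} for the Iwasawa $\lambda$-invariant.

In Section 4, we use Weil's bound for exponential sums to show that such pairs of polynomials exist in the required range. This gives our main result (Theorem \ref{main}): \emph{for each prime $p>10^{75}$, there is a totally imaginary $p$-rational Galois extension of $\Q$ with group $S_3$}. We also bound the number of these fields from below, and we end with the applications to the conjecture of Hajir and Maire and to Galois representations.

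The following notation is used for any number field $F$.

\medskip
\begin{tabular}{rl}
$d_F$, $h_F$ & discriminant and class number of $F$;\\
$A_F$ & $p$-primary part of the class group of $F$;\\
$U_F$ & group of units of $F$;\\
$F_w$, $U_w$ & completion of $F$ at a prime $w$, and its group of units;\\
$\mu_p(F)$ & group of $p$-th roots of unity in $F$;\\
$F_S$ & maximal pro-$p$-extension of $F$ unramified outside $p$;\\
$G_S(F)$, $X_F$ & the group $\gal(F_S/F)$ and its abelianisation.
\end{tabular}
\medskip

For an abelian group $M$, we write $M/p$ for $M\otimes\Z/p$. The valuation $\ord_p$ of $\overline{\Q}_p$ is normalised by $\ord_p(p)=1$. Logarithms are natural, and the constants implied by $\ll$ and $\gg$ are absolute.

\section{$p$-rationality of $S_3$-extensions}

We begin with the statement of the conjecture.

\begin{con}[\cite{HM}]\label{HM}
Let $p$ be a prime and $m\geq1$ an integer prime to $p$. There exist a totally imaginary number field $k$ and a cyclic extension $L/k$ of degree $m$ such that $L$ is $p$-rational.
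\end{con}

Class field theory expresses $p$-rationality in terms of ideal classes and units. We only need the following sufficient condition. It is contained in a characterisation due to Nguyen Quang Do, of which a proof is given in \cite[Section 2]{BM}.

\begin{pro}\label{general}
Let $p$ be odd. A number field $F$ is $p$-rational as soon as the following three conditions hold:\\
(i) $p\nmid h_F$;\\
(ii) $\mu_p(F_w)$ is trivial for every $w\mid p$;\\
(iii) the natural map $U_F/p\to\bigoplus_{w\mid p}U_w/p$ is injective.
\end{pro}

Let now $p\geq11$ and let $K$ be a complex cubic field. Its Galois closure $L$ is totally imaginary, with Galois group $\Omega\cong S_3$, and it is cyclic of degree $3$ over the imaginary quadratic field $k=\Q(\sqrt{d_K})$. Since $p\nmid6$, the algebra $\F_p[\Omega]$ is semi-simple. Its simple modules are the trivial module $\mathbf 1$, the sign module $\mathrm{sgn}$ and a module $W$ of dimension $2$. Let us examine the above three conditions for $L$.

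Condition (ii) is automatic, because the local degrees are at most $6<p-1$.

The invariants of $A_L$ under $\gal(L/k)$ and under $\gal(L/K)$ are isomorphic to $A_k$ and $A_K$ respectively. Each simple module has a non-zero vector fixed by one of these two subgroups. Hence Condition (i) holds when $p\nmid h_Kh_k$.

By Dirichlet's theorem, $U_L/p$ has dimension $2$. Its invariants under $\gal(L/k)$ come from $U_k/p$, which is trivial. Therefore $U_L/p\cong W$, and the $\Omega$-equivariant map in (iii) is either injective or zero. If it is zero, a unit of $K$ is a $p$-th power in every $p$-adic completion of $L$. On taking norms in extensions of degree at most $2$, we see that it is a $p$-th power in every $p$-adic completion of $K$. We have thus obtained:

\begin{pro}\label{criterion}
Let $p\geq11$ and let $K$, $k$, $L$ be as above. Suppose that:\\
(i) $p$ divides neither $h_K$ nor $h_k$;\\
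(ii) for some prime $w\mid p$ of $K$, some unit of $K$ is not a $p$-th power in $K_w$.\\
Then $K$ and $L$ are $p$-rational.
\end{pro}

The assertion about $K$ follows directly from Proposition \ref{general}, since $U_K/p$ has dimension $1$.

\section{A family of complex cubic fields}

For integers $a$ and $b$, put
$$P_{a,b}(X):=X^3-bX^2+aX-1.$$
We call the pair $(a,b)$ \emph{admissible} if $a\geq22$ and $b^2\leq a$. In this case $P_{a,b}(1)=a-b$ and $P_{a,b}(-1)=-a-b-2$ are non-zero, so that $P_{a,b}$ is irreducible. Its discriminant is
$$\Delta=(a^2b^2-4b^3+18ab)-4a^3-27.$$
As $|18ab-4b^3|\leq22a|b|\leq a^2b^2$, the expression in brackets lies between $0$ and $2a^3$. Hence
\begin{equation}\label{disc}
0<-\Delta\leq4a^3+27.
\end{equation}
A root $\theta$ of $P_{a,b}$ is therefore a unit which generates a complex cubic field $K_{a,b}$. We denote by $L_{a,b}$ the Galois closure of $K_{a,b}$, and by $k_{a,b}=\Q(\sqrt\Delta)$ the quadratic subfield of $L_{a,b}$.

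\begin{pro}\label{classnumber}
Let $(a,b)$ be admissible, with $a^{3/2}\leq p/(\log p)^2$. Then the class numbers of $K_{a,b}$ and $k_{a,b}$ are smaller than $p$.
\end{pro}

\begin{proof}
Write $K$ and $k$ for the two fields and put $x:=a^{3/2}>100$. Both $d_K$ and $d_k$ divide $\Delta$. By (\ref{disc}), the Minkowski bounds of $K$ and $k$ satisfy
$$\frac{8}{9\pi}\sqrt{|d_K|}<x,\qquad \frac{2}{\pi}\sqrt{|d_k|}<2x.$$
In a field of degree $n$, the number of integral ideals of norm $j$ is at most the number of ways of writing $j$ as an ordered product of $n$ positive integers. So at most $y(1+\log y)^{n-1}$ integral ideals have norm $\leq y$, for any $y\geq1$. It follows that
$$h_K\leq x(1+\log x)^2,\qquad h_k\leq2x(1+\log2x)\leq x(1+\log x)^2.$$
The hypothesis forces $p>100$, whence $1+\log x\leq1+\log p-2\log\log p<\log p$. Both class numbers are thus smaller than $x(\log p)^2\leq p$.
\end{proof}

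We turn to the unit $\theta$. Suppose that $P_{a,b}$ has a root $r$ in $\F_p$. It is non-zero, and we denote by $\omega(r)\in\Z_p$ the $(p-1)$-th root of unity which lifts it. In the next statement, $r$ is allowed to be a multiple root and $p$ is allowed to ramify.

\begin{pro}\label{teich}
Let $p\geq11$, let $(a,b)$ be admissible and let $r\in\F_p$ be a root of $P_{a,b}$. If $\theta$ is a $p$-th power in every $p$-adic completion of $K_{a,b}$, then
$$P_{a,b}(\omega(r))\equiv0\pmod{p^2}.$$
\end{pro}

\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be the roots of $P_{a,b}$ in $\overline{\Q}_p$, numbered so that $\theta_1$ reduces to $r$. The field $\Q_p(\theta_1)$ is a completion of $K_{a,b}$, with ramification index at most $3$. By hypothesis, we can write in this field
$$\theta_1=\zeta^p(1+z)^p,$$
where $\zeta$ is a root of unity of order prime to $p$ and $\ord_p(z)\geq1/3$. Comparing residues gives $\zeta^p=\omega(r)$. By the binomial formula,
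$$\ord_p(\theta_1-\omega(r))\geq\min\bigl(1+\ord_p(z),\;p\ord_p(z)\bigr)>1.$$
Since $\theta_2$ and $\theta_3$ are integral, the product $P_{a,b}(\omega(r))=\prod_i(\omega(r)-\theta_i)$ has valuation greater than $1$. It belongs to $\Z_p$, so it is divisible by $p^2$.
\end{proof}

We have no information on $\omega(r)$ modulo $p^2$. However, it can be eliminated between two polynomials of the family.

\begin{pro}\label{pair}
Let $u$ and $v$ be positive integers prime to $p$, and let $(a,b)$ and $(a+u,b+v)$ be admissible pairs. Suppose that:\\
(i) $(a+u)^{3/2}\leq p/(\log p)^2$;\\
(ii) the integer $N:=u^3-v^3+uv(av-bu)$ is divisible by $p$ and not by $p^2$.\\
Then, for at least one of the two pairs, the associated cubic field and its Galois closure are $p$-rational.
\end{pro}

\begin{proof}
By (i), we have $p>100$, and Proposition \ref{classnumber} shows that both cubic fields satisfy Condition (i) of Proposition \ref{criterion}. Assume that neither of them satisfies Condition (ii). We have the two identities
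\begin{equation}\label{identities}
P_{a,b}(X)-P_{a+u,b+v}(X)=X(vX-u),\qquad v^3P_{a,b}(u/v)=N.
\end{equation}
As $p$ divides $N$, the class $r$ of $u/v$ in $\F_p$ is a root of both polynomials. By Proposition \ref{teich}, both vanish at $\omega(r)$ modulo $p^2$. Since $\omega(r)$ and $v$ are $p$-adic units, the first identity in (\ref{identities}) gives
$$\omega(r)\equiv u/v\pmod{p^2}.$$
The second one then gives $N\equiv v^3P_{a,b}(\omega(r))\equiv0\pmod{p^2}$, contrary to the hypothesis.
\end{proof}

\begin{Ex}
Consider the prime $p=2^{64}-2^{32}+1$, and take
$$u=1,\quad v=2^{16},\quad a=2^{32}+2^{16}-1,\quad b=0.$$
Then $N=p$. Moreover $(a+u)^{3/2}<2^{49}$ and $(\log p)^2<2^{11}$, so Proposition \ref{pair} applies. At least one of the polynomials
$$X^3+(2^{32}+2^{16}-1)X-1,\qquad X^3-2^{16}X^2+(2^{32}+2^{16})X-1$$
has a $p$-rational splitting field.
\end{Ex}

This example relies on a divisor of $p-1$ close to $p^{1/4}$. For a general prime, we shall let $u$ vary and allow $N$ to be any multiple of $p$ strictly between $0$ and $p^2$.

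\section{The case of an arbitrary large prime}

Throughout this section, we set
$$V:=\left(\frac{p}{19(\log p)^2}\right)^{1/3}.$$

\subsection{An auxiliary congruence}

Put $c=av-bu$. The divisibility of $N$ by $p$ becomes
\begin{equation}\label{congruence}
c\equiv v^2u^{-1}-v^{-1}u^2\pmod p.
\end{equation}
We fix $v$ and look for solutions with $u$ of the order of $v^2$ and $c$ of the order of $v^3$. When $v$ is close to $V$, the range of $u$ is much longer than $\sqrt p$, so that exponential sums can be used.

Write $e(x):=\exp(2\pi ix/p)$ for $x\in\F_p$. We need the following case of Weil's bound (\cite{Weil}; see \cite[Theorem 2]{MM} for rational functions): for $p$ odd and $\alpha,\beta,\gamma\in\F_p$ with $\alpha\gamma\neq0$,
\begin{equation}\label{weil}
\Bigl|\sum_{x\in\F_p^\times}e(\alpha x^2+\beta x+\gamma x^{-1})\Bigr|\leq3\sqrt p.
\end{equation}

\begin{pro}\label{count}
Let $v\leq V$ be a prime number. There are at least $v^5/p-4\sqrt p$ integers $u$, prime to $v$ and with $0<u<2v^2$, for which (\ref{congruence}) has a solution $c$ with $3v^3<c<5v^3$.
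\end{pro}

\begin{proof}
For $x\in\F_p^\times$, let $\varphi(x):=v^2x^{-1}-v^{-1}x^2$. Denote by $Z$ the number of quadruples of integers $(u_1,u_2,c_1,c_2)$ satisfying
$$0<u_1\leq v^2,\quad0\leq u_2<v^2,\quad3v^3<c_1\leq4v^3,\quad0\leq c_2<v^3$$
and $\varphi(u_1+u_2)=c_1+c_2$ in $\F_p$. Note that $0<u_1+u_2<2v^2<p$. By orthogonality of characters,
$$Z=\frac1{p^2}\sum_{s,t\in\F_p}A(s)\,C(t)\,T(s,t),$$
where
$$A(s)=\sum_{u_1,u_2}e(-s(u_1+u_2)),\qquad C(t)=\sum_{c_1,c_2}e(-t(c_1+c_2))$$
and
$$T(s,t)=\sum_{x\in\F_p^\times}e(sx+t\varphi(x)).$$
The term $s=t=0$ contributes $v^{10}(p-1)/p^2$. For all other terms we have $|T(s,t)|\leq3\sqrt p$. This is (\ref{weil}) when $t\neq0$, while $T(s,0)=-1$ when $s\neq0$.

Since $u_1$ and $u_2$ both run over $v^2$ consecutive integers, we have
$$|A(s)|=\Bigl|\sum_{0\leq j<v^2}e(sj)\Bigr|^2,\qquad\text{hence}\qquad\sum_s|A(s)|=pv^2.$$
In the same way $\sum_t|C(t)|=pv^3$. As $v^5<p^2$, we obtain
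$$Z\geq\frac{v^{10}(p-1)}{p^2}-3\sqrt p\,v^5\geq v^5\Bigl(\frac{v^5}{p}-1-3\sqrt p\Bigr).$$
The sum $c=c_1+c_2$ satisfies $3v^3<c<5v^3$. Since $2v^3<p$, it is determined by $u=u_1+u_2$. Each value of $u$ thus arises from at most $v^2\cdot v^3$ quadruples, and at least $v^5/p-1-3\sqrt p$ values of $u$ occur. At most $2v-1$ of them are multiples of $v$. The result follows, because $2v\leq2V<\sqrt p$.
\end{proof}

Each of these solutions gives rise to a $p$-rational field.

\begin{pro}\label{construction}
Let $v$ be a prime number with $5\leq v\leq V$, and let $(u,c)$ be as in Proposition \ref{count}. There is an admissible pair $(a',b')$, with $a'<7v^2$, such that $u/v$ is a root of $P_{a',b'}$ modulo $p$ and the fields $K_{a',b'}$ and $L_{a',b'}$ are $p$-rational.
\end{pro}

\begin{proof}
Since $u$ is prime to $v$, we can solve $av-bu=c$ in integers with $-v\leq b<0$. Then
$$a=\frac{c+bu}{v}>3v^2-2v^2=v^2,\qquad a+u=\frac{c+(b+v)u}{v}<5v^2+2v^2=7v^2.$$
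As $|b|\leq v$, $|b+v|\leq v$ and $v^2\geq25$, both $(a,b)$ and $(a+u,b+v)$ are admissible. The integers $u$ and $v$ are positive and smaller than $p$. Moreover
$$(a+u)^{3/2}<19v^3\leq p/(\log p)^2,$$
which is Condition (i) of Proposition \ref{pair}. The integer $N=u^3-v^3+uvc$ is divisible by $p$ according to (\ref{congruence}), and it satisfies
$$0<N<8v^6+10v^6<p^2.$$
So Condition (ii) holds as well, and we may take for $(a',b')$ one of the two pairs. The assertion on the root follows from (\ref{identities}).
\end{proof}

\subsection{Existence of $p$-rational $S_3$-extensions}

\begin{theorem}\label{main}
For each prime $p>10^{75}$, there exists a $p$-rational complex cubic field $K$, with $|d_K|<p^2$, whose Galois closure is also $p$-rational. The number of these fields, up to isomorphism, is $\gg p/(\log p)^6$.
\end{theorem}

\begin{proof}
The inequality $(V/2)^5\geq8p^{3/2}$ is equivalent to
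$$p^{1/6}\geq256\bigl(19(\log p)^2\bigr)^{5/3}.$$
At $10^{75}$, the left-hand side exceeds $3\cdot10^{12}$ and the right-hand side is less than $10^{12}$. Their quotient increases when $\log p>20$, so the inequality holds for all $p>10^{75}$.

Let $v$ be a prime in the interval $[V/2,V]$, which exists by Bertrand's postulate. Proposition \ref{count} provides at least
$$\frac{v^5}{p}-4\sqrt p\;\geq\;\frac{v^5}{2p}\;>\;0$$
values of $u$. To each of them, Proposition \ref{construction} attaches a field $K=K_{a',b'}$ which is $p$-rational together with its Galois closure. By (\ref{disc}), we have $|d_K|\leq4(19V^3)^2+27<p^2$. This proves the first assertion.

Let now $v$ run over all the primes in $[V/2,V]$. By Chebyshev's estimates, the number of pairs $(u,v)$ obtained is
$$\gg\frac{V}{\log p}\cdot\frac{V^5}{p}\gg\frac{p}{(\log p)^5}.$$
The fractions $u/v$ are in lowest terms, and any two of the pairs satisfy $|uv'-u'v|<2V^3<p$. Hence the classes of these fractions in $\F_p$ are distinct. A cubic polynomial has at most three roots in $\F_p$, so we obtain $\gg p/(\log p)^5$ distinct polynomials $P_{a',b'}$.

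It remains to see that a given field comes from $\ll\log p$ of these polynomials. View $K$ as a subfield of $\mathbf R$ through its unique real embedding, and let $\varepsilon>1$ be its fundamental unit. The real root $\theta$ of $P_{a',b'}$ lies between $0$ and $1$. Its inverse is a root of $X^3-a'X^2+b'X-1$, so that $\theta^{-1}\leq a'+1<p$. Thus $\theta=\varepsilon^{-n}$ with $1\leq n<\log p/\log\varepsilon$. The two other conjugates of $\varepsilon$ have modulus less than $1$. Hence only finitely many such units are smaller than $2$, and $\log\varepsilon\gg1$. Since $\theta$ determines the polynomial, the theorem is proved.
\end{proof}

\subsection{Consequences}

The Galois closure of $K$ is cyclic of degree $3$ over an imaginary quadratic field. So we have:

\begin{cor}\label{corHM}
Conjecture \ref{HM} holds for $m=3$ and every prime $p>10^{75}$, with $k$ imaginary quadratic.
\end{cor}

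We can also use these fields in the construction of Galois representations from free pro-$p$-groups, as in \cite{BoM,Greenberg}. Embed $S_3$ in $GL_2(\Z)$ through its action on the vectors of $\Z^3$ whose coordinates have sum zero. Let $\Gamma_n$ be the kernel of $GL_2(\Z_p)\to GL_2(\Z/p^n)$.

\begin{cor}
For each prime $p>10^{75}$, there exists a continuous representation
$$\rho:G_\Q\to GL_2(\Z_p)$$
with image $\Gamma_1\rtimes S_3$, whose restriction to the field cut out by $\rho$ modulo $p$ is unramified outside $p$.
\end{cor}

\begin{proof}
Let $L$ be the Galois closure of a field constructed in Theorem \ref{main}, and let $\Omega=\gal(L/\Q)$ and $\mathcal G=\gal(L_S/\Q)$. The field $L$ satisfies the three conditions of Proposition \ref{general}. Class field theory therefore gives an exact sequence of $\F_p[\Omega]$-modules
$$0\to U_L/p\to\bigoplus_{w\mid p}U_w/p\to X_L/p\to0.$$
The principal local units have no torsion, so the logarithm identifies their product with a lattice in $L\otimes\Q_p\cong\Q_p[\Omega]$. Since $p\nmid6$, the middle term is isomorphic to $\F_p[\Omega]$. We saw in Section 2 that $U_L/p\cong W$. Hence
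$$X_L/p\cong\mathbf 1\oplus\mathrm{sgn}\oplus W\cong\mathrm{End}(W)\cong\Gamma_1/\Gamma_2.$$
By the Schur--Zassenhaus theorem, we obtain a surjection $\mathcal G\to(\Gamma_1/\Gamma_2)\rtimes S_3$. The Sylow $p$-subgroup $G_S(L)$ of $\mathcal G$ is free, so $\mathcal G$ has $p$-cohomological dimension at most $1$. The surjection thus lifts to a homomorphism $\rho:\mathcal G\to\Gamma_1\rtimes S_3$ \cite[Chapter I, \S3.4]{Serre}. Finally, $\Gamma_2$ is the Frattini subgroup of $\Gamma_1$, whence $\rho(G_S(L))=\Gamma_1$.
\end{proof}

We have not tried to optimise the bound $10^{75}$. Sharper class number estimates would lower it, but we do not see how to reach all primes by this method. Also, since the class numbers are controlled only through their size, the method gives finitely many cubic fields for each $p$. This leaves the following question.

\begin{question}
For a given prime $p\geq5$, are there infinitely many $p$-rational complex cubic fields?
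\end{question}

\end{document}
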